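\documentclass[a4paper,12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Esp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\un}{\mathbf 1}

\title{\bf The reflected Langevin process\\ is not a strong solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A particle that is accelerated by a white noise, and loses all its
velocity at each impact on a wall, obeys a second order stochastic
differential equation. Bertoin proved that this equation has a
solution, unique in law, and left open whether the solution is a
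function of the noise. We show that it is not. Pathwise uniqueness
fails, and almost every Brownian path drives uncountably many
solutions. The proof uses Jacob's description of the It\^o excursion
measure in terms of velocities to show that two particles driven by
the same noise move apart on average.
\end{abstract}

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Une particule acc\'el\'er\'ee par un bruit blanc, et qui perd toute sa
vitesse \`a chaque choc contre un mur, ob\'eit \`a une \'equation
diff\'erentielle stochastique du second ordre, dont Bertoin a montr\'e
qu'elle admet une solution unique en loi. Nous montrons que cette
solution n'est pas une fonction du bruit. La preuve repose sur la
description de la mesure d'It\^o en termes de vitesses, due \`a Jacob.
\end{abstract}}

\vspace{9pt} \noindent {\bf Key words.}
Langevin process, inelastic reflection, excursion measure, strong
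solution, pathwise uniqueness.

\section{Introduction}

Consider a particle on the half-line, initially at rest at $0$, which
is subject to a white noise force and whose impacts at $0$ are
completely inelastic. Its position $X\ge0$ and its velocity $V$
satisfy
\begin{equation}\label{sde}
X_t=\int_0^tV_s\,ds,\qquad V_t=B_t+A_t,\qquad
A_t=-\sum_{0<s\le t}V_{s-}\un_{\{X_s=0\}},
\end{equation}
where $B$ is a Brownian motion. With a deterministic force, even a
smooth one, this problem may have several solutions; see Bressan
\cite{Bressan} and Ballard \cite{Ballard}. Bertoin
\cite{reflecting,SDE} showed that white noise restores uniqueness in
law. The solution is called the reflected Langevin process, and Jacob
\cite{elasticI,elasticII} obtained analogous results for partially
elastic impacts. Whether the noise determines the motion, that is,
whether \eqref{sde} has a strong solution, was left open in
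\cite{SDE} and to our knowledge has remained so.

The purpose of this work is to answer this question in the negative
(Theorem~\ref{main}). We shall also see that two solutions which are
conditionally independent given $B$ separate immediately, and that the
conditional law of $X$ given $B$ has no atom (Corollary~\ref{cor}).

Two effects compete when two particles are driven by the same noise.
Each impact erases a velocity, which tends to bring them together. On
the other hand, if they begin a long excursion with velocities
differing by $w$, and this excursion has lifetime $\zeta$ and final
speed $u$, then their impacts are separated by a time close to
$w\zeta/u$, which is much larger than the initial time scale $w^2$.
Both effects are scale invariant, so the outcome depends on constants.
We get these constants from the point of view of Jacob \cite{Jacob}.
Working with Pitman's stationary excursions \cite{Pitman}, he described
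the excursions of the Langevin process through their initial and final
velocities, and obtained in particular a normalization of the It\^o
measure of $X$ under which the law of $(\zeta,u)$ is explicit. We apply
this description twice to the same noise: to the excursions of one
particle away from the wall, and to the excursions of the other above
its past infimum. This gives a function of the pair whose mean grows
geometrically along alternate impacts (Theorem~\ref{growth}).

The closest result that we know is due to Bass and Burdzy
\cite{quadrant}, who disproved pathwise uniqueness for some obliquely
reflected Brownian motions in a quadrant. Our final step follows known
patterns. Separation in a time that does not depend on the initial
distance is used in \cite[Section~4]{BB}, repeated small perturbations
in \cite{BMP}, and the comparison of two nearly equal noises in
\cite{Tsirelson}.

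\section{Preliminaries}

This section fixes the notation and states the results that we borrow.
The letter $C$ denotes finite constants which may change from line to
line. By \emph{scaling} we mean multiplying velocities by $k$, times by
$k^2$ and positions by $k^3$.

\subsection{The free process}

For $z=(x,v)$ with $x\ge 0$, the free Langevin process, its velocity
and its hitting time of the wall are
$$Y_t=x+vt+\int_0^tB_s\,ds,\qquad W_t=v+B_t,\qquad
T=\inf\{t>0:Y_t=0\}.$$
The subscript in $\Prob_z$ and $\Esp_z$ always refers to the starting
point of $(Y,W)$. Groeneboom, Jongbloed and Wellner \cite{GJW} (see
also \cite{DW}) proved that, if $x>0$ or $x=0<v$,
\begin{equation}\label{tail}
\Prob_z(T>t)\sim c\,h(z)\,t^{-1/4}\quad(t\to\infty),\qquad
c=\frac{3\,\Gamma(1/4)}{2^{3/4}\pi^{3/2}}.
\end{equation}
Here $h(0,v)=v_+^{1/2}$ and, for $x>0$, with $\xi=2|v|^3/(9x)$ and $U$
Tricomi's confluent hypergeometric function,
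\begin{equation}\label{h}
h(x,v)=\begin{cases}
(9x/2)^{1/6}\,U(-\frac16,\frac23,\xi),& v\ge0,\\[2pt]
\frac16(9x/2)^{1/6}\,e^{-\xi}\,U(\frac56,\frac23,\xi),& v\le0.
\end{cases}
\end{equation}
The function $h$ is continuous, nondecreasing in each variable and
positive for $x>0$. It satisfies $v\partial_xh+\frac12\partial_v^2h=0$
and $h(k^3x,kv)=k^{1/2}h(x,v)$. The expansions of $U$ at $0$ and at
infinity give $|\partial_xh|\le Cx^{-5/6}$ and
$|\partial_vh|\le C|v|^{-1/2}$, whence
\begin{equation}\label{holder}
|h(x,v)-h(x',v')|\le C\big(|x-x'|^{1/6}+|v-v'|^{1/2}\big).
\end{equation}
Comparing $z$ with a starting point of the form $(k^3,k)$, we get from
\eqref{tail} and scaling
\begin{equation}\label{tailbound}
\Prob_z(T>t)\le C\big(x^{1/6}+v_+^{1/2}\big)\,t^{-1/4},\qquad t>0.
\end{equation}

\subsection{The reflected process and its It\^o measure}

A \emph{solution} of \eqref{sde} is a pair $(X,B)$ satisfying
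\eqref{sde} on a filtered probability space, where $B$ is a Brownian
motion of the filtration and $X\ge0$ is adapted. We write $Z=(X,V)$.
We use the following three results.

\begin{itemize}
\item[(R1)] (Bertoin \cite{reflecting,SDE}.) A solution exists and the
law of $X$ is unique. The process $Z$ is strong Markov and invariant
under scaling, $X$ spends no time at $0$, and $V_t=0$ whenever $X_t=0$.

\item[(R2)] (Bertoin \cite{reflecting}.) Take $z=(0,0)$. If one erases
from $Y_t-\inf_{s\le t}Y_s$ the time that it spends at $0$, one gets a
process with the law of $X$.

\item[(R3)] (Jacob \cite[Theorem 2 and Corollary 3]{Jacob}, using a
formula of McKean \cite{McKean}.) As $v\downarrow0$, the law under
$\Prob_{0,v}$ of $Y$ killed at $T$, multiplied by $v^{-1/2}$, converges
to an It\^o excursion measure $\n$ of $X$. The lifetime $\zeta$ and the
final speed $u=|V_{\zeta-}|$ satisfy
$$\n(\zeta\in dt,\,u\in dr)
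=6\sqrt2\,\pi^{-3/2}\,r^{3/2}\,t^{-5/2}\,e^{-2r^2/t}\,dt\,dr.$$
\end{itemize}

Since $B=V-A$ is a function of $X$, the law of $(X,B)$ is unique.
Until Section~4 we work in the natural filtration of $Z$, with the
usual augmentation. As $V_t$ is the increment of $B$ since the last
zero of $X$, we have
\begin{equation}\label{Vbound}
|V_t|\le2\sup_{s\le t}|B_s|.
\end{equation}

Let $G$ be a Gamma variable of parameter $3/2$. The formula in (R3) can
be written\footnote{The constant $3/(2\pi)$ agrees with
\cite[Proposition 3]{Jacob}. It should replace the constant in the
remark that follows Corollary 3 in the arXiv version of that paper.}
\begin{equation}\label{n}
\n\big(F(\zeta,u)\big)
=\frac3{2\pi}\int_0^\infty\Esp\big[F(2r^2/G,r)\big]\,r^{-3/2}\,dr .
\end{equation}
In particular $\n(\zeta>t)=c\,t^{-1/4}$, with the same $c$ as in
\eqref{tail}. Let $L$ be the local time of $Z$ at the origin associated
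with $\n$, and $\tau$ its inverse. Then $A\circ\tau$ is a driftless
subordinator with L\'evy measure $\frac3{2\pi}r^{-3/2}dr$, hence with
Laplace exponent $3\sqrt{\lambda/\pi}$. Its renewal function is
\begin{equation}\label{renewal}
\Esp\,L_{S_a}=\tfrac23\sqrt a,\qquad\text{where }
S_a=\inf\{t:A_t>a\}.
\end{equation}

The measure $\n$ also appears in the free process. For $v\le0$, put
$$\widetilde Z_t=\big(Y_t-\inf_{s\le t}Y_s,\ W_t\big).$$
This process is strong Markov in our filtration, and the origin is
regular and recurrent for it. Every excursion of $Y$ above its infimum
starts with zero velocity, so it is the initial part of an excursion of
$\widetilde Z$ away from the origin. By (R2) we may normalize the local
time $\ell$ of $\widetilde Z$ at the origin so that these initial parts
have intensity $\n$. After such an initial part, $W$ evolves as a
Brownian motion started from $-u$, and $Y$ decreases until $W$ hits
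$0$, which ends the excursion of $\widetilde Z$.

\begin{lemma}\label{martingales}
The processes $h(Y_{t\wedge T},W_{t\wedge T})$ (for $x>0$),
$h(Z_t)-L_t$, and $h(\widetilde Z_t)-\ell_t$ (for $v\le0$) are
martingales. The last two start from $0$.
\end{lemma}

\begin{proof}
We have $\Prob_z(T>s+t)=\Esp_z[\Prob_{Y_s,W_s}(T>t);\,T>s]$. Multiply
by $t^{1/4}$ and let $t\to\infty$. By \eqref{tail}, \eqref{tailbound}
and dominated convergence, $h(z)=\Esp_z[h(Y_s,W_s);\,T>s]$. As
$h(Y_T,W_T)=0$, this proves the first assertion.

The same argument under $\n$ gives $\n(h(Z_s);\,\zeta>s)=1$, provided
that $\n(b(Z_s);\,\zeta>s)$ is finite for $b(x,v)=x^{1/6}+|v|^{1/2}$.
The excursion formula
$$\Esp\,b(Z_t)=\Esp\int_0^t\n\big(b(Z_{t-r});\,\zeta>t-r\big)\,dL_r$$
and \eqref{Vbound} show that this holds for some $s$, hence for all $s$
by scaling. The same formula with $h$ in place of $b$ now gives
$\Esp\,h(Z_t)=\Esp\,L_t$. For an arbitrary initial state, we split at
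the first visit to the origin and use the first assertion, to find that
$h(Z_t)-L_t$ has constant mean. By the Markov property it is a
martingale. The proof for $\widetilde Z$ is identical, because
$h(\widetilde Z)$ vanishes when $Y$ is at its infimum.
\end{proof}

\section{Two particles driven by the same noise}

Suppose that one particle is at rest on the wall while the other is in
the state $z=(x,v)$, with $x>0$. Until the second one hits the wall at
time $T$, they are described by $Z$ and $(Y,W)$. At time $T$ their
roles are exchanged, and $z$ is replaced by $Z_T$. This section studies
that transition. With $K_t=\int_0^tA_s\,ds$, we have
\begin{equation}\label{diff}
V_t-W_t=A_t-v,\qquad X_t-Y_t=K_t-x-vt.
\end{equation}

\subsection{A function that grows along alternate impacts}

The function $h$ is exponentially small when the particle approaches
the wall at high speed. We add to it a term which takes into account
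the time $x/|v|$ left before the impact.

\begin{definition}
For $y>0$ and $r>0$, let
$$g(y,r)=\min\Big\{\tfrac34\,(y/r)^{1/4},\ \tfrac13\,r^{1/2}\Big\},$$
and let $g(y,r)=0$ for all other real $y,r$. We set
$\psi(x,v)=g(x,-v)$ and $\varphi=h+\psi$.
\end{definition}

The function $\varphi$ has the same homogeneity as $h$, and
\begin{equation}\label{phibound}
\varphi(x,v)\le C\big(x^{1/6}+v_+^{1/2}\big).
\end{equation}
Moreover $g$ is nondecreasing in $y$. Since
$g(y,qr)\ge\min(q^{-1/4},q^{1/2})\,g(y,r)$ for $q>0$, we have for $r>0$
and every real $r'$
\begin{equation}\label{greg}
g(y,r')\ge g(y,r)\Big(1-\frac{(r'-r)_+}{4r}-\frac{(r-r')_+}{r}\Big).
\end{equation}

The main estimate of the paper is the following.

\begin{theorem}\label{growth}
There are $\delta>0$ and $C<\infty$ such that, for all
$z\in(0,\infty)\times\Real$:

1) $\ \Esp_z\,\varphi(Z_T)\ge(1+\delta)\,\varphi(z)$.

2) $\ \Esp_z\big[\varphi(Z_T)^{6/5}\big]\le C\varphi(z)^{6/5}\ $ and
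$\ \Esp_z\,L_T\le C\varphi(z)$.
\end{theorem}

The main case is $v\le0$. By scaling it reduces to $z=(1,-\omega)$ with
$\omega\ge0$, and we write
$$\eta(\omega)=h(1,-\omega).$$
We treat the contributions of $h$ and $\psi$ in turn, and prove the
theorem in Section~3.4.

\subsection{Local time before the impact}

\begin{lemma}\label{integrability}
For $x>0$ and $v\le0$, we have
$\Esp_z[\varphi(Z_T)^{6/5}]\le C\varphi(z)^{6/5}$ and
\begin{equation}\label{hidentity}
\Esp_z\,h(Z_T)=\Esp_z\,L_T-h(z).
\end{equation}
\end{lemma}

\begin{proof}
Take first $z=(1,0)$ and let $\rho=\sup\{t<T:X_t=0\}$. Then
$A_{T-}=-B_\rho$, and $K_\rho\le1$ by \eqref{diff}. On $\{\rho>t\}$,
the convexity of $K$ gives $K_s\le s/t$ for $s\le t$, so that
$2s/t+\int_0^sB_r\,dr>X_s\ge0$ for $0<s\le t$. By \eqref{tailbound},
$$\Prob_z(\rho>t)\le\Prob_{0,2/t}(T>t)\le Ct^{-3/4}.$$
Hence $\Prob_z(A_{T-}>r)\le Ct^{-3/4}+\Prob(\sup_{s\le t}|B_s|>r)$.
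Taking $t=r^{2-\eps}$, we see that $A_{T-}$ has moments of all orders
less than $3/2$. Also $T$ has moments of all orders less than $1/4$.
H\"older's inequality with exponents $7$ and $7/6$ then shows that
$$\Delta=\big(1+(1+A_{T-})T\big)^{1/6}+(1+A_{T-})^{1/2}$$
has a finite moment of order $5/4$.

For $x\le1$ and $-1\le v\le0$, the time $T$ is at most what it is for
$z=(1,0)$, and so is $\Delta$. By \eqref{diff}, \eqref{holder},
\eqref{phibound} and $W_T\le0$, we have
$$\sup_{t\le T}|h(Z_t)-h(Y_t,W_t)|\le C\Delta,\qquad
\varphi(Z_T)\le C\Delta.$$
We stop the martingale $h(Z)-h(Y,W)-L$ at $t\wedge T$ and let
$t\to\infty$. This gives \eqref{hidentity}, first for these $z$ and
then in general by scaling. We also get the moment bound for
$z=(1,-\omega)$ with $\omega\le1$, since there
$\varphi(z)\ge\eta(1)>0$.

Up to scaling, the remaining states are $z=(r,-r)$ with $r\ge1$, for
which $\varphi(z)\ge1/3$. By \eqref{Vbound},
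$\Esp_z[\varphi(Z_T)^{6/5};\,T\le2]$ is bounded. Next, by the above and
scaling, the $L^{5/4}$ norm of $\varphi(Z_T)$ is at most $Cr^{1/2}$,
while $\Prob_z(T>2)\le\Prob_z(Y_2>0)\le e^{-3r^2/16}$. So
$\Esp_z[\varphi(Z_T)^{6/5};\,T>2]$ is bounded as well, by H\"older's
inequality.
\end{proof}

\begin{lemma}\label{localtime}
Let $f(\omega)=0.775\,s$, where $s$ is the positive root of
$0.524\,s^6+\omega s^4=1$. Then $\Esp_{1,-\omega}\,L_T\ge f(\omega)$
for all $\omega\ge0$.
\end{lemma}

\begin{proof}
If $K_{\tau_l}+\omega\tau_l<1$, then $Y>0$ on $[0,\tau_l]$ by
\eqref{diff}, so $L_T\ge l$. By scaling, $(\tau_l,K_{\tau_l})$ has the
law of $(l^4\tau_1,l^6K_{\tau_1})$. Write $s(k)$ for the positive root
of $ks^6+\omega s^4=1$. Then
$$\Esp_{1,-\omega}\,L_T
\ge\int_0^\infty\Prob\big(l^6K_{\tau_1}+\omega l^4\tau_1<1\big)\,dl
=\Esp\Big[\tau_1^{-1/4}\,s\big(K_{\tau_1}\tau_1^{-3/2}\big)\Big].$$
The function $s\mapsto s^{-6}-\omega s^{-2}$ is decreasing and convex
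where it is positive, so its inverse $s(k)$ is decreasing and convex.
By Jensen's inequality the last expectation is at least
$m_0\,s(m_1/m_0)$, where $m_0=\Esp[\tau_1^{-1/4}]$ and
$m_1=\Esp[K_{\tau_1}\tau_1^{-7/4}]$.

The Laplace exponent of $\tau$ is
$\Phi(\lambda)=c\,\Gamma(3/4)\lambda^{1/4}$. By (R3), given $\zeta$ the
variable $2u^2/\zeta$ has the Gamma law of parameter $5/4$. Therefore
$$\n(\zeta e^{-\lambda\zeta})=\frac{\Phi(\lambda)}{4\lambda},\qquad
\n(ue^{-\lambda\zeta})=\frac{3\,\Phi(\lambda)}{4\sqrt{2\lambda}}.$$
Now $K_{\tau_1}$ is the sum of $u(e)\zeta(e')$ over the pairs of
excursions completed by time $\tau_1$ in which $e$ precedes $e'$. The
Palm formula for Poisson processes gives
$$\Esp\big[K_{\tau_1}e^{-\lambda\tau_1}\big]
=\tfrac12\,\n(ue^{-\lambda\zeta})\,\n(\zeta e^{-\lambda\zeta})\,
e^{-\Phi(\lambda)}
=\frac{3}{32\sqrt2}\,\lambda^{-3/2}\,\Phi(\lambda)^2e^{-\Phi(\lambda)}.$$
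Using
$t^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda t}d\lambda$,
we find
$$m_0=\frac{2\sqrt2}{\pi c}=0.7751\ldots,\qquad
\frac{m_1}{m_0}=\frac{\Gamma(1/4)}{4\sqrt2\,\Gamma(3/4)}=0.5230\ldots,$$
and the lemma follows.
\end{proof}

\subsection{Excursions above the infimum}

We turn to $\psi(Z_T)$. The useful observation is that the reflected
particle cannot touch the wall while the free one makes an excursion
above its infimum. The difference of their velocities is then frozen,
and $Z_T$ can be estimated from the lifetime and the final speed of the
last such excursion. For $w\ge0$, put
$$\sigma(w)=\n\Big(g(w\zeta-1,u)\,
\big(1-w/u-0.766\,u^{-3/2}\big)_+\Big).$$

\begin{lemma}\label{infimum}
For $z=(1,-\omega)$ with $\omega\ge0$, and for $a>0$, we have
$$\Esp_z\,\psi(Z_T)\ge\Esp_z\int_0^T\sigma(\omega+A_t)\,d\ell_t,\qquad
\Esp_z\,\ell_T=\eta(\omega),\qquad
\Esp_z\,\ell_{S_a}\le\tfrac23\sqrt a.$$
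\end{lemma}

\begin{proof}
Consider an excursion of $\widetilde Z$ which starts at a time $t<T$,
and whose initial part has lifetime $\zeta$ and final speed $u$. Put
$m=Y_t\in(0,1]$ and $w=\omega+A_{t-}$. At time $t+\zeta$ the free
particle is in the state $(m,-u)$. Let $u'$ be its speed at the first
later time when $Y$ or $W$ vanishes. If $u'>0$, that time is $T$, so
this happens for at most one excursion.

Suppose that $u'>0$ and $w\zeta>m$. As $V_{t-}=w\ge0$, the process $A$
does not jump at $t$. By \eqref{diff},
$$X_{t+s}\ge Y_{t+s}-m+ws,\qquad s\ge0.$$
The right side is positive for $0<s\le\zeta$ because $Y_{t+s}\ge m$,
and for $\zeta\le s\le T-t$ because $w\zeta>m$. Hence $A$ is constant
on $[t,T]$, so $V_T=w-u'$, and $X_T\ge w\zeta-m$. We have shown that
\begin{equation}\label{sum}
\psi(Z_T)\ge\sum g(w\zeta-m,\,u'-w),
\end{equation}
where the sum runs over the excursions that start before $T$.

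During the descent from $(m,-u)$, the process $|W|^3+3Y$ is a
nonnegative local martingale, by It\^o's formula. So $|W|$ is a
martingale bounded in $L^3$ and, conditionally on $(\zeta,u)$, we have
$\Esp\,u'=u$ and $\Esp\,u'^3\le u^3+3$. The Cauchy--Schwarz inequality
gives $\Esp\,u'^2\le(u^4+3u)^{1/2}\le u^2+3/(2u)$, whence
$$\Esp(u'-u)_+=\Esp(u-u')_+\le\tfrac12\sqrt{3/(2u)}.$$
Since $\frac58\sqrt{3/2}<0.766$, it follows from \eqref{greg} that the
conditional mean of $g(w\zeta-m,u'-w)$ is at least
$g(w\zeta-1,u)(1-w/u-0.766\,u^{-3/2})_+$. The variables $m$ and $w$ are
values of predictable processes, so the compensation formula applied to
\eqref{sum} proves the first assertion.

By \eqref{holder}, $h(\widetilde Z_{t\wedge T})$ and
$h(Y_{t\wedge T},W_{t\wedge T})$ differ by at most $C\un_{\{T>t\}}$. By
Lemma~\ref{martingales} their means are $\Esp_z\,\ell_{t\wedge T}$ and
$h(z)$. Letting $t\to\infty$ proves the second assertion.

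Finally, $V\ge W$ at all times by \eqref{diff}, so that
$X_t\ge X_t-X_s\ge Y_t-Y_s$ for $s\le t$. Thus $Z\ge\widetilde Z$
coordinatewise, and $h(Z)\ge h(\widetilde Z)$. By
Lemma~\ref{martingales},
$\Esp_z\,\ell_{t\wedge S_a}\le\Esp\,L_{t\wedge S_a}$, and we conclude
with \eqref{renewal}.
\end{proof}

\subsection{Proof of the growth estimate}

We need three inequalities between explicit functions. Their proof is a
computation, which is given in the Appendix.

\begin{lemma}\label{numerical}
$\bullet$ We have $\n\big(g(\zeta,u-1)\big)>1$.

$\bullet$ For all $w\ge0$,
$$\sigma(w)\ge\underline\sigma(w):=
0.38\,\min(1,9w)^{3/8}+0.51\,\min(1,w/0.36)^{3/8}.$$

$\bullet$ For all $\omega\ge0$,
$$D(\omega):=f(\omega)-1.11\,\eta(\omega)
-0.124\,(1-\omega/0.36)_+-g(1,\omega)
\ \ge\ 0.002\,\min(1,\omega^{-1/4}).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{growth}]
$\bullet$ Suppose that $v\le0$, and take $z=(1,-\omega)$. Part 2)
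follows from Lemma~\ref{integrability}, because
$\Esp_zL_T\le\varphi(z)+\Esp_z\varphi(Z_T)$.

The function $0.89-\underline\sigma$ is nonnegative and nonincreasing.
We write it as a mixture of indicators of intervals $[0,a]$ and apply
Lemma~\ref{infimum}:
$$\Esp_z\,\psi(Z_T)\ge0.89\,\eta(\omega)
-\int_0^\infty\big(0.89-\underline\sigma(\omega+a)\big)
\frac{da}{3\sqrt a}.$$
The integral is a convex function of $\omega$. It vanishes for
$\omega\ge0.36$, and at $\omega=0$ it equals
$\frac27(0.38/3+0.51\times0.6)<0.124$. So it is at most
$0.124\,(1-\omega/0.36)_+$. By \eqref{hidentity} and
Lemma~\ref{localtime}, $\Esp_z\,h(Z_T)\ge f(\omega)-\eta(\omega)$.
Adding the two bounds, we get
$$\Esp_z\,\varphi(Z_T)-\varphi(z)\ge D(\omega).$$
As $\varphi(1,-\omega)\le C\min(1,\omega^{-1/4})$, part 1) follows from
Lemma~\ref{numerical}.

$\bullet$ Suppose that $v>0$. By scaling we may assume $\max(x,v)=1$,
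so that $\varphi(z)=h(z)$ is bounded away from $0$. Put $S=S_v$. By
\eqref{diff}, for $t<S$ we have
$$0\le W_t-V_t\le1,\qquad 0<x\le Y_t-X_t\le1+t.$$
Hence $S<T$. At time $S$ the process $Z$ is at the origin, and
$z^*=(Y_S,W_S)$ has velocity $v-A_S\le0$. Both $\varphi(z^*)$ and
$\sup_{t\le S}|h(Z_t)-h(Y_t,W_t)|$ are at most $C(1+T)^{1/6}$, which is
bounded in $L^{6/5}$ by \eqref{tailbound}. Part 2) now follows from the
strong Markov property at $S$, the first case, and \eqref{renewal}.
Optional stopping in Lemma~\ref{martingales} also gives
$$\Esp_z\,h(z^*)=h(z)-\Esp\,L_S.$$

Consider an excursion of $X$ that starts at a time $t<S$, and put
$w=v-A_t$. If $u>w$, this excursion ends at time $S$, with
$Y_S\ge w\zeta$ and $W_S=w-u$. By \eqref{n}, the number
$\n(g(w\zeta,u-w))$ does not depend on $w>0$. The compensation formula
and Lemma~\ref{numerical} yield
$$\Esp_z\,\psi(z^*)\ge\n\big(g(\zeta,u-1)\big)\,\Esp\,L_S
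\ge\Esp\,L_S.$$
Thus $\Esp_z\,\varphi(z^*)\ge\varphi(z)$. The strong Markov property at
$S$ and the first case give
$\Esp_z\,\varphi(Z_T)\ge(1+\delta)\,\Esp_z\,\varphi(z^*)
\ge(1+\delta)\,\varphi(z)$.
\end{proof}

\section{Absence of a strong solution}

We can now answer the question of the introduction.

\begin{theorem}\label{main}
Let $(X,B)$ be a solution of \eqref{sde}. There is no measurable map
$F$ such that $X=F(B)$ almost surely. In particular \eqref{sde} has no
strong solution, and pathwise uniqueness fails.
\end{theorem}

The last assertion follows from the first by the theorem of Yamada and
Watanabe \cite{YW}. Indeed, two copies of $X$ which are conditionally
independent given $B$ are solutions in a common filtration, and they
coincide almost surely only if $X$ is a function of $B$. Scaling gives
a more precise statement.

\begin{corollary}\label{cor}
Almost surely, the conditional law of $X$ given $B$ has no atom. Two
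solutions which are conditionally independent given $B$ almost surely
agree on no interval $[0,t]$, $t>0$. In particular, for almost every
Brownian path, the deterministic equation \eqref{sde} has uncountably
many solutions.
\end{corollary}

\noindent{\bf Remark.} From any other initial state, the particle hits
the wall in finite time and then starts afresh from $(0,0)$. So there
is no strong solution for any initial state. We do not treat partially
elastic impacts here.

\begin{proof}
Let $\mu_B$ be the conditional law of $X$ given $B$, and let $X'$ be a
conditionally independent copy of $X$. The law of
$\inf\{t:X_t\ne X'_t\}$ is invariant under dilations, so this time is
almost surely $0$ or $\infty$. It is therefore enough to exclude atoms.
We also see that, almost surely, two distinct atoms of $\mu_B$ cannot
agree on $[0,1]$.

The event $\{\mu_B(\{X\})>0\}$ depends only on $X$ and is invariant
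under scaling. Approximating it by events with a finite time horizon
and rescaling, we see that it belongs to the completed germ
$\sigma$-field of $Z$. By Blumenthal's law its probability is $0$ or
$1$. Suppose that it is $1$.

Let $\theta$ be the first zero of $X$ after time $1$. Define $X''$ by
keeping $X$ on $[0,\theta]$ and resampling $X_{\theta+\cdot}$ from its
conditional law given $B_{\theta+\cdot}-B_\theta$. By the strong Markov
property, $(X'',B)$ has the law of $(X,B)$. So $X$ and $X''$ are atoms
of $\mu_B$ which agree on $[0,1]$, and they are almost surely equal.
Then $X_{\theta+\cdot}$ is a function of $B_{\theta+\cdot}-B_\theta$,
which contradicts Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X=F(B)$. Since $(X_s,B_s)_{s\le t}$ is independent of the
increments of $B$ after $t$, we can take $F$ non-anticipating. By
uniqueness in law, the only solution driven by a Brownian motion $B'$
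is $F(B')$. This applies in particular after any finite stopping time
at which a solution is at $0$.

We will construct Brownian motions $B'$, arbitrarily close to $B$, for
which $X'=F(B')$ stays away from $X$. Let $\beta$ be a Brownian motion
independent of $B$. Fix $\lambda>0$ and $\eps>0$ with
$\sqrt\eps\le\lambda$. A constant $\kappa>0$ will be chosen below. The
constants $\kappa$, $M$, $c_1$, $c_2$ and $C$ will not depend on
$\lambda$ or $\eps$.

$\bullet$ We define $B'$ together with stopping times
$0=\theta_0<\theta_1<\cdots$ of the filtration $(\mathcal F_t)$ of
$(B,\beta)$. At time $\theta_j$ one of the particles $X$, $X'$ is at
rest on the wall, and we call $z_j$ the state of the other one
(possibly $z_j=(0,0)$). Let $N$ be the first $j$ such that
$\varphi(z_j)\ge\lambda$. For $j<N$ there are two kinds of steps.
\begin{itemize}
\item[(a)] If $\varphi(z_j)\ge\kappa\sqrt\eps$, we put $dB'=dB$ until
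the time $\theta_{j+1}$ at which the particle started from $z_j$ hits
the wall.
\item[(b)] If $\varphi(z_j)<\kappa\sqrt\eps$, we let $\theta_{j+1}$ be
the first zero of $X$ after $\theta_j+\eps^2$. We put $dB'=d\beta$
until time $\theta_{j+1}\wedge(\theta_j+2\eps^2)$, and $dB'=dB$ for the
rest of the step.
\end{itemize}
After the last step we put $dB'=dB$. By L\'evy's theorem $B'$ is a
Brownian motion.

$\bullet$ In a step (a), the conditional law of $z_{j+1}$ is that of
$Z_T$ under $\Prob_{z_j}$. By Theorem~\ref{growth} and the inequality
$y\wedge m\ge y-m^{-1/5}y^{6/5}$, there is $M\ge1$ such that
\begin{equation}\label{stepa}
\Esp\big[\varphi(z_{j+1})\wedge M\varphi(z_j)\mid
\mathcal F_{\theta_j}\big]\ge(1+\delta/2)\,\varphi(z_j).
\end{equation}
The increment of the local time $L$ of $X$ during this step has
conditional mean at most $C\varphi(z_j)$.

$\bullet$ Consider a step (b). By scaling and translation we take for a
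moment $\eps=1$ and $\theta_j=0$. We first check that
$\Prob_z(T>1/2)\to0$ as $\varphi(z)\to0$. Among the states with
$v\ge-x^{1/3}$, the condition $h(z)\to0$ forces $z\to(0,0)$, and
\eqref{tailbound} applies. If $v<-x^{1/3}$, then
$\varphi(z)\ge\frac13(x/|v|)^{1/4}$, so $x/|v|\to0$. In that case
$T>1/2$ implies $\int_0^tB_s\,ds>0$ for all $t\in[x/|v|,1/2]$, and the
probability of this event tends to $0$. So there is $\kappa_0>0$ such
that, if $\kappa\le\kappa_0$, each particle visits the wall during
$[0,1/2]$ with conditional probability at least $1/2$.

Let $p>0$ be the probability that the reflected Langevin process has a
zero in $[1,3/2]$. Then $\theta_{j+1}\le2$ with conditional probability
at least $p/2$. On this event $X'$ is driven by $\beta$ up to time
$\theta_{j+1}$, and this time is conditionally independent of the
increments of $\beta$. If $X'$ first visits the wall at a time
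$r\le1/2$, then given $r$ and $\theta_{j+1}$ the variable
$\varphi(z_{j+1})$ has the law of
$(\theta_{j+1}-r)^{1/4}\varphi(Z_1)$, where $Z$ starts from the origin.
Put
$$c_1=\tfrac p4\,\Esp\big[\big(2^{-1/4}\varphi(Z_1)\big)\wedge1\big]>0,
\qquad\kappa=\min(\kappa_0,c_1/2).$$
Returning to a general $\eps$, we have shown that
\begin{equation}\label{stepb}
\Esp\big[\varphi(z_{j+1})\wedge\sqrt\eps\mid\mathcal F_{\theta_j}\big]
\ge c_1\sqrt\eps\ge\varphi(z_j)+\tfrac12c_1\sqrt\eps.
\end{equation}
The increment of $L$ during this step has conditional mean at most
$\Esp\,L_{\eps^2}=C\sqrt\eps$.

$\bullet$ Put $H_j=\varphi(z_j)\wedge M\lambda$. By \eqref{stepa} and
\eqref{stepb}, there is $c_2>0$ such that, on $\{j<N\}$,
$$\Esp\big[H_{j+1}-H_j\mid\mathcal F_{\theta_j}\big]\ge
c_2\Big(\sqrt\eps+\Esp\big[L_{\theta_{j+1}}-L_{\theta_j}\mid
\mathcal F_{\theta_j}\big]\Big).$$
Summing over $j$ and using $0\le H_j\le M\lambda$, we see that $N$ is
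finite and that
\begin{equation}\label{budget}
\sqrt\eps\;\Esp\,N+\Esp\,L_{\theta_N}\le C\lambda.
\end{equation}
Hence
$\Prob(\theta_N>1)\le\Prob(L_1\le\sqrt\lambda)+C\sqrt\lambda$. Since
$L_1>0$ almost surely, we can now fix $\lambda$ so that
$\Prob(\theta_N\le1)\ge1/2$ for all $\eps\le\lambda^2$.

By \eqref{phibound}, there is $a>0$, depending only on $\lambda$, such
that the position or the velocity of $z_N$ is at least $a$. In the
first case $|X_{\theta_N}-X'_{\theta_N}|\ge a$. In the second case,
suppose that $|B_t-B_{\theta_N}|\le a/4$ on $[\theta_N,\theta_N+1]$,
which has a fixed positive conditional probability. On this interval
one velocity is then at least $3a/4$, and by \eqref{Vbound} the other
is at most $a/2$. In both cases we conclude that
\begin{equation}\label{apart}
\liminf_{\eps\to0}\ \Prob\Big(\sup_{t\le2}|X_t-X'_t|\ge a/4\Big)>0.
\end{equation}

$\bullet$ On the other hand, $B'$ follows $\beta$ for a total time at
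most $2\eps^2N$. By Doob's inequality and \eqref{budget},
$$\Esp\Big[\sup_{t\ge0}|B_t-B'_t|^2\Big]\le16\,\eps^2\,\Esp\,N
\le C\lambda\,\eps^{3/2}\longrightarrow0.$$
By Lusin's theorem, $F$ is uniformly continuous, for the topology of
locally uniform convergence, on compact sets of Wiener measure
arbitrarily close to $1$. Since $B$ and $B'$ are both Brownian motions,
it follows that $\sup_{t\le2}|X_t-X'_t|\to0$ in probability. This
contradicts \eqref{apart}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{numerical}]
$\bullet$ We use \eqref{n}. For $w>0$, put $r_*=2(9/4)^4w/G$. Then
$$\frac3{2\pi}\,g(2wr^2/G,\,r)\,r^{-3/2}=\frac{Q(r)}{2\pi r},\qquad
\text{where } Q(r)=\min(1,r_*/r)^{1/4}.$$
For every $r_0>0$ we have
\begin{equation}\label{Q}
\int_{r_0}^\infty Q(r)\,\frac{dr}r\ge4+\log\frac{r_*}{r_0}.
\end{equation}
Indeed, equality holds if $r_0\le r_*$, and otherwise the integral is
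$4(r_*/r_0)^{1/4}$. We also need the values
$$\Esp\log G=\frac{\Gamma'(3/2)}{\Gamma(3/2)}<0.0365,\qquad
\Esp\,G^{-1/2}=\frac2{\sqrt\pi}<1.129,\qquad
\Esp\,G^{-3/4}=\frac{\Gamma(3/4)}{\Gamma(3/2)}<1.383.$$

By \eqref{greg}, $g(\zeta,u-1)\ge g(\zeta,u)(1-1/u)$. Taking $w=r_0=1$
in \eqref{Q} and using $Q\le1$, we get
$$2\pi\,\n\big(g(\zeta,u-1)\big)\ge
4+\log2+4\log\tfrac94-\Esp\log G-1>6.9>2\pi,$$
which is the first assertion.

$\bullet$ Now take $r_0=\sqrt{G/(2w)}$, so that $2wr^2/G=r^2/r_0^2$.
Since $g(qy,r)\ge q^{1/4}g(y,r)$ for $0\le q\le1$,
\begin{align*}
2\pi\,\sigma(w)&\ge\Esp\int_{r_0}^\infty Q(r)
\Big(1-\frac{r_0^2}{r^2}\Big)^{1/4}
\Big(1-\frac wr-\frac{0.766}{r^{3/2}}\Big)_+\frac{dr}r\\
&\ge\Esp\Big[4+\log\frac{r_*}{r_0}-I-\frac w{r_0}
-\frac23\cdot\frac{0.766}{r_0^{3/2}}\Big],
\end{align*}
where we used that the three factors lie in $[0,1]$, and where
$$I=\int_1^\infty\big(1-(1-s^{-2})^{1/4}\big)\frac{ds}s
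=2-\frac\pi4-\frac32\log2<0.175.$$
As $r_*/r_0=(9/4)^4(2w/G)^{3/2}$, we obtain
\begin{equation}\label{sigma}
\sigma(w)\ge\frac1{2\pi}
\Big(8.05+\tfrac32\log w-1.19\,w^{3/4}-1.6\,w^{3/2}\Big).
\end{equation}
The right side exceeds $0.710$ at $w=1/9$ and $0.894$ at $w=0.36$,
while $\underline\sigma(1/9)<0.709$ and $\underline\sigma(0.36)=0.89$.
As a function of $w^{3/8}$, the right side of \eqref{sigma} is concave,
and $\underline\sigma$ is affine between these two points. So
$\sigma\ge\underline\sigma$ on $[1/9,0.36]$.

By \eqref{n}, $\n(F(\zeta,u))=k^{-1/2}\,\n(F(k^2\zeta,ku))$. Taking
$k=w$ and then $k=w^{-1/2}$, we find
\begin{align*}
\sigma(w)&=\n\Big(g(\zeta-w^{-3},u)\,
\big(1-1/u-0.766\,(wu)^{-3/2}\big)_+\Big)\\
&=\n\Big(g\big(w^{3/2}(\zeta-1),u\big)\,
\big(1-w^{3/2}/u-0.766\,w^{3/4}u^{-3/2}\big)_+\Big).
\end{align*}
The first line shows that $\sigma$ is nondecreasing. The second shows
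that $w^{-3/8}\sigma(w)$ is nonincreasing, because $y^{-1/4}g(y,r)$ is
nonincreasing in $y>0$. This extends the inequality to $w\ge0.36$ and
to $w\le1/9$.

$\bullet$ For the last assertion we first collect bounds on $f$ and
$\eta$. The function $s\mapsto s^{-4}-0.524\,s^2$ is decreasing and
convex where it is nonnegative, so $f$ is decreasing and convex. Its
tangent at $0$, and the bound $s^4\le1/\omega$, give respectively
$$f(\omega)\ge0.863-0.222\,\omega,\qquad
f(\omega)\ge0.775\,\big(\omega+0.524\,\omega^{-1/2}\big)^{-1/4}.$$
In particular $f(2)\ge0.624$, $f(2.7)\ge0.587$, and
$\omega^{1/4}f(\omega)\ge0.7536$ for $\omega\ge2.7$.

The equation satisfied by $h$ reads
$\eta''=\frac13\omega\eta-\frac23\omega^2\eta'$. As $\eta$ is positive
and nonincreasing, it is convex. Its Taylor coefficients at $0$ satisfy
$a_{j+3}=\frac{1-2j}{3(j+2)(j+3)}\,a_j$, with $a_2=0$ and, by
\eqref{h},
$$a_0=\Big(\frac92\Big)^{1/6}\frac{\Gamma(1/3)}{\Gamma(1/6)}
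=0.61839\ldots,\qquad
a_1=-\frac12\Big(\frac29\Big)^{1/6}\frac{\Gamma(2/3)}{\Gamma(5/6)}
=-0.46681\ldots$$
Summing the two alternating series gives $\eta(0.36)<0.4525$ and
$\eta(1)<0.197$. The integral representation of $U$ shows that
$U(\frac56,\frac23,\xi)\le\xi^{-5/6}$, that is,
$$\eta(\omega)\le\tfrac34\,\omega^{-5/2}e^{-2\omega^3/9}.$$
So $\eta(2)<0.023$, and $\omega^{1/4}\eta(\omega)<0.0011$ for
$\omega\ge2.7$. Finally,
$g(1,\omega)\le\sqrt\omega/3\le(1+\omega)/6$ and
$g(1,\omega)\le\frac34\omega^{-1/4}$. We distinguish five cases.

1) $0\le\omega\le0.36$. By convexity
$\eta(\omega)\le0.6185-0.46\,\omega$, so
$$D(\omega)\ge0.052+0.63\,\omega-\tfrac13\sqrt\omega
\ge0.052-\frac1{36\times0.63}>0.007.$$

2) $0.36\le\omega\le1$. Here
$D(\omega)\ge0.863-0.222\,\omega-1.11\,\eta(\omega)-(1+\omega)/6$. This
function is concave and exceeds $0.05$ at both ends.

3) $1\le\omega\le2$. Here
$D(\omega)\ge0.624-1.11\,\eta(\omega)-(1+\omega)/6$. This function is
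concave and exceeds $0.07$ at both ends.

4) $2\le\omega\le2.7$. Here
$D(\omega)\ge0.587-1.11\times0.023-\sqrt{2.7}/3>0.01$.

5) $\omega\ge2.7$. Here
$\omega^{1/4}D(\omega)\ge0.7536-1.11\times0.0011-0.75>0.002$.

This completes the proof.
\end{proof}

\end{document}
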